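# The Complexity of Homomorphism Reconstructibility for Fixed Constraint Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homomorphism reconstructibility problem asks whether some graph has prescribed homomorphism counts from given constraint graphs. Böker, Härtel, Runde, Seppelt, and Standke proved it $\mathsf{NP}^{\#\mathsf P}$-hard, and Gervens, Grohe, Härtel, and da Silva Fonseca proved it $\mathsf{NEXP}$-complete. Both proofs use constraint graphs that grow with the input. For fixed constraint graphs, only $\mathsf{NP}$-hardness was known.

We show that the problem is $\mathsf{NEXP}$-complete for one fixed constraint graph, where the input is a single integer. The same holds for two fixed connected graphs, which is optimal. It also holds for a fixed finite set of trees of diameter at most three, and this diameter is optimal unless $\mathsf{EXP}=\mathsf{NEXP}$. Finally, the bounded and unary versions are tractable for all finite sets of constraint graphs if and only if $\mathsf E=\mathsf{NE}$.

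## 1 Introduction

A finite list of graphs $F_1,\dots,F_m$ assigns to every graph $G$ the vector of homomorphism counts $\hom(F_i,G)$. Such vectors serve as features in graph learning and as query answers in database theory. Böker et al. [1] initiated the study of how hard it is to recognise them.

> **HomRec($\mathcal F$)**
>
> **Input:** Constraints $(F_1,h_1),\dots,(F_m,h_m)\in\mathcal F\times\mathbb N$, with the counts $h_i$ in binary.
>
> **Question:** Does some graph $G$ satisfy $\hom(F_i,G)=h_i$ for all $i$?

In the bounded version BHomRec($\mathcal F$), the input also contains a unary upper bound on $|V(G)|$. In UnHomRec($\mathcal F$), the counts are unary.

For unrestricted constraint graphs, the main theorem of [1] shows that HomRec is $\mathsf{NP}^{\#\mathsf P}$-hard and lies in $\mathsf{NEXP}$. Gervens et al. [2] closed this gap by proving $\mathsf{NEXP}$-hardness. Their reduction stores a Boolean circuit in the constraint graphs. In applications, however, the constraint graphs are chosen once and only the counts vary. The best lower bound we know of for this setting is $\mathsf{NP}$-hardness for a certain finite set $\mathcal F$ [1, Theorem 3].

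#### Deep Water from a Single Graph

Our first result is that one fixed constraint graph carries the full complexity of the problem.

**Theorem 1.**

- (a) *There is a graph $F$ such that* HomRec($\{F\}$) *is $\mathsf{NEXP}$-complete.*
- (b) *There are connected graphs $F_1,F_2$ such that* HomRec($\{F_1,F_2\}$) *is $\mathsf{NEXP}$-complete, even if the count of $F_1$ is fixed to $1$.*

For one fixed connected graph, the problem is in $\mathsf P$ [1, Theorem 5], so (b) is optimal. Böker et al. asked how many constraints are needed for para-$\mathsf{NP}$-hardness, and whether the problem with two connected constraints is fixed-parameter tractable. By Theorem 1, one constraint suffices, and the second question has an unconditional negative answer. They also asked for a class $\mathcal F$ for which the problem is $\mathsf{NP}$-complete. Theorem 10 provides one.

#### The Shoreline among Trees

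Gervens et al. [2, Theorem 3] solve the problem in time $h^{O(\ell^2)}$ when the constraint graphs are stars on at most $\ell$ vertices and the counts are at most $h$. Hence, finite sets of trees of diameter at most two give problems in $\mathsf{EXP}$. Diameter three is as hard as the general case.

**Theorem 2.**

- (a) *There is a finite set $\mathcal T$ of trees of diameter at most three such that* HomRec($\mathcal T$) *is $\mathsf{NEXP}$-complete.*
- (b) *There is a forest $F^*$ with components from $\mathcal T$ such that* HomRec($\{F^*\}$) *is $\mathsf{NEXP}$-hard under randomised polynomial-time reductions with one-sided error.*

These trees are uncoloured, so their counts reveal only finitely many moments of the degrees of vertices and of pairs of adjacent vertices. For comparison, realising a fully specified joint degree matrix is tractable [3], while prescribing every vertex's degree and neighbour degree sum is $\mathsf{NP}$-complete [4].

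For finite $\mathcal F$, Böker et al. suggested that dynamic programming might solve the bounded problem, and Gervens et al. left the hardness of the unary problem open. We determine exactly what tractability would require.

**Theorem 3.** *Let $\mathcal F_0$ be either $\mathcal T$ or $\{F^*\}$. The following are equivalent:*

1. $\mathsf E=\mathsf{NE}$.
2. BHomRec($\mathcal F$) *and* UnHomRec($\mathcal F$) *are in $\mathsf P$ for every finite $\mathcal F$.*
3. BHomRec($\mathcal F_0$) *or* UnHomRec($\mathcal F_0$) *is in $\mathsf P$.*

## 2 Preliminaries and Conventions

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. In a *coloured graph*, every vertex has one colour, and homomorphisms preserve colours. A coloured graph is *clean* if it is triangle-free and adjacent vertices have different colours. Reductions are deterministic and many-one unless stated otherwise.

A satisfiable instance has a solution on at most $\sum_i h_i|V(F_i)|$ vertices [1, Lemma 6]. All our problems therefore lie in $\mathsf{NEXP}$.

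Let $\mathsf E=\mathsf{DTIME}(2^{O(n)})$ and $\mathsf{NE}=\mathsf{NTIME}(2^{O(n)})$. Sets of integers are encoded in binary. We fix a set $U$ of integers encoding the triples $(\mathcal M,w,t)$, with $t$ in binary, such that the nondeterministic machine $\mathcal M$ accepts $w$ within $t$ steps. This set lies in $\mathsf{NE}$ and is $\mathsf{NEXP}$-hard. Every language in $\mathsf{NE}$ reduces to it with linear growth in length, so $U\in\mathsf E$ implies $\mathsf E=\mathsf{NE}$.

We use two classical theorems.

- **Jones and Selman [5].** A set of positive integers is in $\mathsf{NE}$ if and only if it is the set of sizes of the finite models of a first-order sentence.
- **Prouhet, see [6].** For $b\ge2$ and $d\ge0$, the set $[b^{d+1}]$ has a partition into $b$ classes such that every polynomial of degree at most $d$ has the same sum over each class.

## 3 NEXP-Hardness for a Single Graph

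Taking the disjoint union of constraint graphs multiplies their counts. This was used in [1] to merge constraints with count $1$. We merge any positive counts with bounded prime exponents. We therefore need a reduction that produces only such counts, and in particular never the count zero.

### 3.1 Counts that are Monomials

We first replace first-order sentences by equations, an idea that goes back to McKenzie [7].

**Lemma 4.** *For every $S\in\mathsf{NE}$, there are a finite signature of function symbols, a finite set $\mathcal E$ of equations, and an equation $\varepsilon_*$ with the following property. An integer $n\ge2$ lies in $S$ if and only if some $n$-element algebra satisfies $\mathcal E$ identically and has exactly two solutions of $\varepsilon_*$.*

*Proof.* By [5] and Skolemisation, the positive members of $S$ are the model sizes of a sentence $\forall\bar x\,\psi$, where $\psi$ is built from atoms by $\neg$ and $\wedge$. Add constants $0,1$, and replace each relational atom $R(\bar t)$ by $f_R(\bar t)=1$ for a new function symbol $f_R$. This preserves the model sizes $n\ge2$.

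Add function symbols $\mathrm{if}$, $\mathrm{eq}$, and $b$, and translate formulas into terms by
$$t_{u=v}=\mathrm{eq}(u,v),\qquad t_{\neg\alpha}=\mathrm{if}(t_\alpha,0,1),\qquad t_{\alpha\wedge\beta}=\mathrm{if}(t_\alpha,t_\beta,0).$$
Let $\varepsilon_*$ be $b(x)=x$, and let $\mathcal E$ consist of
$$\mathrm{if}(1,x,y)=x,\quad \mathrm{if}(0,x,y)=y,\quad \mathrm{eq}(x,x)=1,\quad \mathrm{if}(\mathrm{eq}(x,y),x,y)=y,$$
$$b(0)=0,\quad b(1)=1,\quad b(\mathrm{eq}(x,y))=\mathrm{eq}(x,y),\quad t_\psi=1.$$

A model of size $n\geq 2$ yields the required algebra. Take $0\neq1$, give $\mathrm{if}$ and $\mathrm{eq}$ their usual meanings, and set $b(x)=\mathrm{eq}(x,1)$.

Conversely, consider such an algebra. The first two identities and $n\ge2$ give $0\ne1$. Thus $0$ and $1$ are the only fixed points of $b$, and $\mathrm{eq}$ takes values in $\{0,1\}$. By the third and fourth identities, $\mathrm{eq}(x,y)=1$ exactly when $x=y$. Hence $t_\psi$ computes the truth value of $\psi$, and $\forall\bar x\,\psi$ holds. ∎

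**Lemma 5.** *For every $S\in\mathsf{NE}$, there are coloured graphs $P_1,\dots,P_m$ and functions $h_i(n)$, each equal to $2$ or to a fixed power of $n$, such that for all $n\ge2$:*

1. *If $n\in S$, then some clean $H$ satisfies $\hom(P_i,H)=h_i(n)$ for all $i$.*
2. *If any coloured graph $H$ satisfies these constraints, then $n\in S$.*

*Proof.* Use the signature from Lemma 4, treating constants as symbols of arity zero. For an $r$-ary symbol $f$, an *atom* $f(v_1,\dots,v_r;v_{r+1})$ stands for the statement $f(v_1,\dots,v_r)=v_{r+1}$.

A list of atoms over a set $V$ has an *incidence graph*. It contains the elements of $V$, with colour $\mathrm{el}$. For every atom, it contains a new vertex of colour $f$, joined to each $v_j$ through a new middle vertex of colour $(f,j)$. Incidence graphs are clean.

For an equation $\varepsilon$ of the form $s=t$, introduce a new variable for every occurrence of a non-variable subterm, together with the atom defining it. Then identify the variables belonging to $s$ and $t$. Let $P_\varepsilon$ be the resulting incidence graph. In any algebra, the assignments satisfying these atoms correspond bijectively to the solutions of $\varepsilon$.

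The constraints are:

- (a) a single vertex of colour $\mathrm{el}$, with count $n$;
- (b) for each $r$-ary $f$, the incidence graph of $f(\bar x;y)$, with count $n^r$;
- (c) for each $r$-ary $f$, the incidence graph of $f(\bar x;y),f(\bar x;y')$, with count $n^r$;
- (d) for each $\varepsilon\in\mathcal E$ in $k$ variables, $P_\varepsilon$ with count $n^k$;
- (e) $P_{\varepsilon_*}$, with count $2$.

Let $H$ be a coloured graph, and let $X$ be its set of vertices of colour $\mathrm{el}$. For $\bar u\in X^{r+1}$, let $w_f(\bar u)$ count the tuples $(z,p_1,\dots,p_{r+1})$ such that $z$ has colour $f$ and each $p_j$ is a common neighbour of $z$ and $u_j$ of colour $(f,j)$. Every incidence graph $I$ over $V$ satisfies
$$\hom(I,H)=\sum_{\beta\colon V\to X}\ \prod_{\text{atoms }f(\bar v)}w_f(\beta(\bar v)).\tag{1}$$

If $n\in S$, take an algebra from Lemma 4 and let $H$ be the incidence graph of all its true atoms. Each $w_f$ is then the indicator of the graph of $f$, and (1) gives all the counts.

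Conversely, suppose that $H$ satisfies the constraints. By (a)–(c),
$$\sum_{\bar x\in X^r}\Bigl(\sum_{y\in X}w_f(\bar x,y)-1\Bigr)^2=n^r-2n^r+n^r=0.$$
Since $w_f$ takes values in $\mathbb N$, it is the indicator of the graph of a function $X^r\to X$. By (1), (d), and (e), these functions form an algebra as in Lemma 4. ∎

### 3.2 Removing the Colours

The gadgets of [1] rely on constraints with count zero. We instead attach every vertex to one rigid *anchor*, a variant of the rigid graphs in [8, Chapter 4].

Let the set of colours be $[k]$, and put $L=30k$. The anchor $A$ has vertices $0,\dots,L$. Its edges are the pairs $\{i,j\}$ with $1\le|i-j|\le2$ and the two *chords* $\{0,5\}$ and $\{0,L\}$.

**Lemma 6.** *The identity is the only homomorphism $A\to A$.*

*Proof.* Without the chords, the only $3$-colouring up to renaming is $i\mapsto i\bmod3$. It violates the chord $\{0,L\}$, so $A$ is not $3$-colourable.

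However, $A-v$ is $3$-colourable for every vertex $v$. This is clear for $v=0$. For $v>0$, choose a permutation $\pi$ of $\mathbb Z_3$ with $\pi(1)=0$ and $\pi(v+1)\ne v-1$. If $v+1\equiv1$, the second condition is automatic. Otherwise, one of the two candidates satisfies it. Colour $i<v$ by $i\bmod3$ and $i>v$ by $\pi(i)$. The edge $\{v-1,v+1\}$ is properly coloured, and neither $5$ nor $L$ receives colour $0$.

Thus every homomorphism $A\to A$ is surjective, and hence an automorphism. The chords are the only edges in no triangle. An automorphism therefore fixes $0$ and preserves the graph without the chords. In that graph, the neighbours $1$ and $2$ of $0$ have different degrees, so both are fixed. Since $i+2$ is the only neighbour of $i$ outside $\{0,\dots,i+1\}$, all vertices are fixed by induction. ∎

For a coloured graph $H$, form the disjoint union of $H$ and $A$, join every vertex of colour $c$ to the anchor vertices $10c$ and $10c+5$, and forget the colours. Call this connected graph $H^A$.

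**Lemma 7.**

1. *For every graph $G$, there are coloured graphs $G_\varphi$, indexed by the homomorphisms $\varphi\colon A\to G$, such that $\hom(P^A,G)=\sum_\varphi\hom(P,G_\varphi)$ for all coloured $P$.*
2. *If $H$ is clean, then $\hom(A,H^A)=1$ and $\hom(P^A,H^A)=\hom(P,H)$ for all coloured $P$.*

*Proof.* Let $G_\varphi$ have a vertex $(v,c)$ of colour $c$ for every common neighbour $v$ of $\varphi(10c)$ and $\varphi(10c+5)$. Join $(v,c)$ and $(v',c')$ if $vv'\in E(G)$. The extensions of $\varphi$ to $P^A$ correspond to the homomorphisms $P\to G_\varphi$, which proves the first assertion.

If $H$ is clean, no vertex of $H$ lies in a triangle of $H^A$. Every vertex of $A$ lies in a triangle of $A$. So every homomorphism $A\to H^A$ has its image in $A$, and it is the identity by Lemma 6. The vertices $10c$ and $10c+5$ have no common neighbour in $A$, so $(H^A)_{\mathrm{id}}\cong H$. ∎

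### 3.3 Merging the Constraints

**Lemma 8.** *For all $m,B\ge1$, there are positive integers $a_1,\dots,a_m$ with the following property. Let $x_1,\dots,x_m$ be positive integers whose prime exponents are at most $B$, and let $y_1,\dots,y_m\in\mathbb N$. If $\prod x_i^{a_i}=\prod y_i^{a_i}$, then $x_i=y_i$ for all $i$.*

*Proof.* Put $b=mB+1$ and $a_i=b^m+b^{i-1}$. All $y_i$ are positive. Fix a prime, and let $v_i$ and $w_i$ be its exponents in $x_i$ and $y_i$. With $V=\sum v_i<b$ and $W=\sum w_i$, we have
$$Wb^m+\sum_i w_ib^{i-1}=Vb^m+\sum_i v_ib^{i-1}<(V+1)b^m.$$
Hence $W\le V<b$. Both sides of the equality are therefore expansions in base $b$, and $v_i=w_i$ for all $i$. ∎

**Theorem 9.** *For every $S\in\mathsf{NE}$, there are connected graphs $F_1,F_2$, a graph $F$, and $c,e\in\mathbb N$ such that the following are equivalent for every squarefree $n\ge2$:*

1. $n\in S$.
2. *Some graph $G$ has $\hom(F_1,G)=1$ and $\hom(F_2,G)=2^cn^e$.*
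3. *Some graph $G$ has $\hom(F,G)=2^cn^e$.*

*Proof.* Take $P_i$ and $h_i$ from Lemma 5. For squarefree $n$, the prime exponents of the $h_i(n)$ are bounded by a constant $B$. Choose $a_i$ by Lemma 8, and write $\prod h_i(n)^{a_i}=2^cn^e$. Let $P$ be the disjoint union of $a_i$ copies of each $P_i$. Set $F_1=A$ and $F_2=P^A$, and let $F$ be the disjoint union of $F_2$ and $c+e+1$ copies of $A$.

If $n\in S$, take the clean graph $H$ from Lemma 5. Then $G=H^A$ satisfies (2) by Lemma 7. Conversely, if $G$ satisfies (2), the unique $\varphi\colon A\to G$ gives
$$\prod_i\hom(P_i,G_\varphi)^{a_i}=\prod_i h_i(n)^{a_i}.$$
Lemmas 8 and 5 then yield $n\in S$.

Clearly, (2) implies (3). If (3) holds, then $\hom(A,G)^{c+e+1}$ divides $2^cn^e$, whose prime exponents are at most $c+e$. Hence $\hom(A,G)=1$, and (2) follows. ∎

*Proof of Theorem 1.* Let $p_j$ be the $j$-th prime. Map the positive integer $n$ with binary digits $w_1\dots w_k$ to $\prod_{i=1}^k p_{2i-w_i}$. This map is injective and computable in polynomial time, and its value is squarefree and larger than $n$. The image $S$ of $U$ is therefore in $\mathsf{NE}$. Applying Theorem 9 to $S$ gives reductions from $U$ to both problems. ∎

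### 3.4 An NP-Complete Case

**Theorem 10.** *There is a finite set $\mathcal F$ of connected graphs such that* HomRec($\mathcal F$) *is $\mathsf{NP}$-complete.*

*Proof.* The proof of [1, Theorem 14] gives a finite set of coloured stars whose reconstructibility problem is $\mathsf{NP}$-hard. In each star, the centre is the only vertex of a distinguished colour $R$. Call such stars *$R$-stars*. Let $\mathcal F$ contain $P^A$ for every $P$ in this set.

If $G$ satisfies constraints $(P_i^A,h_i)$, then the disjoint union of the $G_\varphi$ satisfies $(P_i,h_i)$, because each $P_i$ is connected. Conversely, any coloured solution can be replaced by a disjoint union of $R$-stars, one for each vertex of colour $R$. This graph is clean, so Lemma 7 turns it into an uncoloured solution. The two problems are thus equivalent, and the realisable vectors are the finite sums of count vectors of $R$-stars.

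By Eisenbrand and Shmonin [9], a sum $h$ of nonnegative integer vectors can be rewritten using at most $\sum_i\log_2(h_i+1)$ of its distinct summands, with nonnegative integer multiplicities. The counts of an $R$-star are monomials in its numbers of leaves of each colour. If one of these numbers exceeds $\max h_i$ in a summand, every monomial containing it vanishes, so it can be replaced by zero. This gives certificates of polynomial length. ∎

## 4 NEXP-Hardness for a Finite Set of Trees

We reduce from $3$-colourability of succinctly described graphs. An *$m$-track graph* is given by lengths $\ell_1,\dots,\ell_m\ge1$ and a set $\Delta$ of at most $m$ *rules* $(s,t,\delta)$, where $s\ne t$ lie in $[m]$ and $\delta\in\mathbb Z$. We require that $(s,t,\delta)\in\Delta$ implies $(t,s,-\delta)\in\Delta$. All numbers are written in binary.

The vertices are the pairs $(s,i)$ with $i\in[\ell_s]$. Two vertices $(s,i)$ and $(t,j)$ are adjacent if $(s,t,j-i)\in\Delta$.

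The following lemma is in the spirit of known results on periodic specifications [10]. It is proved in Appendix A.

**Lemma 11.** *For some constant $m$, one can compute from $n$, in time polynomial in $\log n$, an $m$-track graph of order $n^{O(1)}$ that is $3$-colourable if and only if $n\in U$.*

We will store the track, position, and colour of a vertex in its degree. There are two obstacles. First, the counts must be computable without knowing the colouring, which Prouhet's theorem will allow. Second, a solution must not skip any position, which a divisibility argument will ensure.

### 4.1 Moments of Degrees

A *weighting* is a finitely supported function $\mu\colon\mathbb Z^2\to\frac16\mathbb N$. Write $\mu[f]=\sum_z\mu(z)f(z)$.

A graph $G$ defines two weightings. Every vertex $v$ adds weight $1$ to $\nu^V_G$ at $(\deg v,0)$. Every ordered pair $(u,v)$ of adjacent vertices adds weight $1$ to $\nu_G^E$ at $(\deg u,\deg v)$. Let $D_{a,b}$ be an edge with $a$ leaves attached to one end and $b$ to the other. Then
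$$\hom(K_{1,a},G)=\nu_G^V[x^a],\qquad \hom(D_{a,b},G)=\nu^E_G[x^ay^b].\tag{2}$$

Let $M$ be a positive integer. The *cell* of $p\in\{0,\dots,k\}^2$ consists of the points $z$ with $\|z-Mp\|_\infty<M/2$. Define the local moments by
$$\mu_p[g]=\sum_{z\text{ in the cell of }p}\mu(z)\,g(z-Mp).$$
The next lemma, proved in Appendix B, shows that global moments determine local ones.

**Lemma 12.** *For all $k,r\ge1$, there are constants $\kappa,C$ with the following property. Let $\mu,\nu$ be weightings with $\mu[f]=\nu[f]$ for all polynomials $f$ of degree at most $\kappa$. Suppose that $\mu$ is supported within $\|\cdot\|_\infty$-distance $\rho<M/2$ of the cell centres, and that $C\mu[1]\rho^{2r}<M^r$. Then $\nu$ is supported in the cells, and $\nu_p[g]=\mu_p[g]$ for all $p$ and all polynomials $g$ of degree at most $r$.*

### 4.2 The Reduction

**Theorem 13.** *For every $m$, there is a finite set $\mathcal T$ of trees of diameter at most three such that $3$-colourability of $m$-track graphs reduces to* HomRec($\mathcal T$) *in polynomial time. The counts produced, and the order of some solution if one exists, are polynomially bounded in the order of the track graph.*

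*Proof.* Take $\kappa$ and $C$ from Lemma 12 for $k=5m$ and $r=2m+2$. Let $\mathcal T$ contain all trees of diameter at most three on at most $\kappa+2$ vertices.

**Parameters.** Let $\Gamma_0$ be the input, and put $J=6^{\kappa+3}$. Multiply all lengths and all shifts $\delta$ by $J$. The resulting track graph $\Gamma$ consists of $J$ disjoint copies of $\Gamma_0$, where copy $j\in[J]$ of $(s,i)$ is $(s,J(i-1)+j)$. From now on, $\ell_s$ and $\Delta$ refer to $\Gamma$. Set
$$N=|V(\Gamma)|,\qquad q=mN+2,\qquad M=C_0(qN)^{2r+1},$$
where $C_0$ is a sufficiently large integer depending only on $m$. For $0\le i\le\ell_s$ and $c\in\{-1,0,1,2,3\}$, define
$$d_c(s,i)=(5s-3+c)M+qi,\qquad \alpha(s,i)=1+\sum_{j=1}^i\deg_\Gamma(s,j).$$
Each $d_c(s,i)$ is a multiple of $q$ and at least $M$, while $1\le\alpha(s,i)<q$. We omit the arguments $(s,i)$ when they are clear.

We also fix an integer $0\le\theta\le M$. The value $\theta=0$ suffices here, and the other values are used in Section 4.3.

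**The intended solution.** For $c\in\{1,2,3\}$, a *block* of colour $c$ at $(s,i)$ is a bipartite graph. One side consists of $c+1+5d_{-1}$ *buffers* of degree $d_0$. The other side consists of $c+5d_0$ *fillers* of degree $d_{-1}$ and one *main vertex* of degree $d_c$. Observe that
$$(c+1+5d_{-1})\,d_0=(c+5d_0)\,d_{-1}+d_c\qquad\text{and}\qquad d_{-1}\le d_c\le5d_{-1}.$$
So a block exists: process the fillers and the main vertex one after another, and assign their edges to the buffers in cyclic order.

Given a proper $3$-colouring $\chi$ of $\Gamma$, set $\chi(s,0)=1$ and construct a graph $G_\chi$ as follows.

1. For all $s$ and $0\le i\le\ell_s$, take a block of colour $\chi(s,i)$ at $(s,i)$, with main vertex $x_{s,i}$. Add a new vertex $x_{s,\ell_s+1}$.
2. In the block at $(s,i)$, detach $\alpha(s,i)$ edges from $x_{s,i}$ and attach them to $x_{s,i+1}$ instead.
3. For every edge $(s,i)(t,j)$ of $\Gamma$, add the edge $x_{s,i}x_{t,j}$, called a *link*.
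4. Replace $x_{s,0}$ and $x_{s,\ell_s+1}$ by leaves, one for each incident edge.
5. Add $\theta$ isolated edges.

Since $\alpha(s,i)=\alpha(s,i-1)+\deg_\Gamma(s,i)$, all buffers, fillers, and remaining main vertices keep the degree they had in their block. The vertices and edges of $G_\chi$ are accounted for as follows.

- **(I)** A vertex $(s,i)$ of $\Gamma$ of colour $c$ contributes the vertices of its block. It also contributes $(c+5d_0)d_{-1}$ edges with end degrees $(d_0,d_{-1})$, then $d_c-\alpha(s,i)$ edges with end degrees $(d_0,d_c)$, and $\alpha(s,i-1)$ edges with end degrees $(d_0-q,d_c)$.
- **(II)** An edge $(s,i)(t,j)$ of $\Gamma$ with colours $c\ne c'$ contributes one edge with end degrees $(d_c(s,i),d_{c'}(t,j))$.
- **(III)** A track $s$ contributes the buffers and fillers at $(s,0)$ and the edges between them. It also contributes $d_1(s,0)-1$ leaves attached to buffers at $(s,0)$, and $\alpha(s,\ell_s)$ leaves attached to buffers at $(s,\ell_s)$.
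- **(IV)** There are $\theta$ isolated edges with their $2\theta$ ends.

Parts (III) and (IV) do not depend on $\chi$.

**The constraints.** Define weightings $\mu^V$ and $\mu^E$ by the list (I)–(IV). In doing so, average each contribution in (I) over the three colours, and each contribution in (II) over the six pairs of distinct colours. This definition does not require $\Gamma$ to be $3$-colourable. The reduction outputs
$$\hom(K_{1,a})=\mu^V[x^a]\quad(0\le a\le\kappa),\qquad \hom(D_{a,b})=\mu^E[x^ay^b]\quad(a,b\ge0,\ a+b\le\kappa).\tag{3}$$
If one of these values is not an integer, it outputs a fixed no-instance instead.

Each track splits into at most $2m+1$ intervals on which $\deg_\Gamma(s,i)$ is constant. On such an interval, $\alpha(s,i)$ and $\alpha(s,i-1)$ are affine in $i$. Likewise, each rule applies to an interval of positions. Every value in (3) is therefore a combination of constantly many sums of bounded-degree polynomials over intervals. The formulas for power sums evaluate it in polynomial time.

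Both weightings have total weight $O(NM^2)$, and all degrees are $O(M)$, with implied constants depending on $m$ but not on $C_0$. This gives the claimed size bounds. It remains to prove correctness.

**Claim 14.** *If $\Gamma_0$ is $3$-colourable, then some $G_\chi$ satisfies (3).*

*Proof.* By Prouhet's theorem, partition $[J]$ into six classes $I_\pi$, indexed by the permutations $\pi$ of $\{1,2,3\}$, on which polynomials of degree at most $\kappa+2$ have equal sums. Let $\chi_0$ be a proper colouring of $\Gamma_0$. For $j\in I_\pi$, colour copy $j$ by $\pi\circ\chi_0$. Call the resulting colouring $\chi$.

Fix one moment in (3) and a vertex $v$ of $\Gamma_0$. Let $g_c(j)$ be the contribution (I) of copy $j$ of $v$ to this moment if that copy has colour $c$. The copies of $v$ occupy consecutive positions and have equal degrees in $\Gamma$. Thus all values of $d$ and $\alpha$ in (I) are affine in $j$, and $g_c$ is a polynomial of degree at most $\kappa+2$. Their total contribution is
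$$\sum_\pi\sum_{j\in I_\pi}g_{\pi(\chi_0(v))}(j)=\frac16\sum_\pi\sum_{j\in[J]}g_{\pi(\chi_0(v))}(j)=\sum_{j\in[J]}\frac13\sum_{c=1}^3g_c(j),$$
which is the averaged contribution.

The same calculation applies to the copies of an edge of $\Gamma_0$ with colours $c\ne c'$, because $(\pi(c),\pi(c'))$ runs through the six pairs of distinct colours. The claim follows from (2). ◁

Conversely, let $G$ be any graph satisfying (3). Apply Lemma 12 with $\rho=qN$ to $(\mu^V,\nu_G^V)$ and to $(\mu^E,\nu_G^E)$. Its hypothesis holds for large $C_0$, because $r\ge4$ and $\mu[1]\rho^{2r}=O(M^3)$ for both weightings.

Every degree in $G$ thus has the form $\tau M+o$ with $0\le\tau\le5m$ and $|o|<M/2$. Call a vertex *small* if $\tau=0$. Otherwise, write $\tau=5s-3+c$ with $-1\le c\le3$, and say that the vertex lies on *track* $s$ at *position* $o/q$. At this point, positions need not be integers. The vertex is a *filler* if $c=-1$, a *buffer* if $c=0$, and a *main vertex of colour $c$* otherwise.

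**Claim 15.** *Every edge of $G$ joins one of the following:*

- (a) *a buffer and a filler on the same track at the same position;*
- (b) *a buffer at some position $i$ and a main vertex on the same track at position $i$ or $i+1$;*
- (c) *a buffer on a track $s$ at position $0$ or $\ell_s$ and a small vertex;*
- (d) *main vertices of different colours on tracks $s,t$ at positions $i,i+\delta$, where $(s,t,\delta)\in\Delta$;*
- (e) *two small vertices.*

*Moreover, there are exactly $|E(\Gamma)|$ edges of kind (d). Each track $s$ has exactly $\ell_s$ main vertices, and exactly $d_1(s,0)-1$ edges of kind (c) at position $0$.*

*Proof.* If a cell has weight zero under $\mu^E$, then it has weight zero under $\nu_G^E$, by taking $g=1$. This leaves only the listed combinations of roles, tracks, and colours.

We restrict the positions by vanishing sums of squares, as is customary for finitely forcible graphons [11]. In the cells for (a)–(d), with local coordinates $(o,o')$, take $g$ to be the square of
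$$o'-o,\qquad(o'-o)(o'-o-q),\qquad o(o-q\ell_s),\qquad\prod_{\delta:\,(s,t,\delta)\in\Delta}(o'-o-q\delta),$$
respectively. Each $g$ has degree at most $r$ and satisfies $\mu^E_p[g]=0$. Hence $g$ vanishes on every edge of $G$ in that cell.

The numbers of main vertices and of edges of kind (d) are obtained from $g=1$. The last number is obtained from $g=1-o/(q\ell_s)$ in the cell for (c). ◁

**Claim 16.** *For all $s$ and $i\in[\ell_s]$, the graph $G$ has a main vertex on track $s$ at position $i$.*

*Proof.* Suppose not. Consider the vertices on track $s$ whose position is an integer less than $i$. Let $Y$ be the buffers among them, and let $X$ be the rest. All their degrees are multiples of $q$.

By Claim 15 and our assumption, every edge at $Y$ leads to $X$, except for the $d_1(s,0)-1$ edges of kind (c) at position $0$. Every edge at $X$ leads to $Y$, except for some number $\lambda$ of edges of kind (d), which lead to other tracks. Therefore
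$$0\equiv\sum_{v\in Y}\deg v-\sum_{v\in X}\deg v=d_1(s,0)-1-\lambda\equiv-(\lambda+1)\pmod q.$$
This is impossible, since $1\le\lambda+1\le|E(\Gamma)|+1<q$. ◁

Track $s$ has only $\ell_s$ main vertices. By Claim 16, it has exactly one at each position in $[\ell_s]$ and no others. So the main vertices can be identified with $V(\Gamma)$.

Since $G$ is simple, the edges of kind (d) are then distinct edges of $\Gamma$. There are $|E(\Gamma)|$ of them, so every edge of $\Gamma$ occurs. Each joins vertices of different colours. Hence $\Gamma$, and with it $\Gamma_0$, is $3$-colourable. ∎

Lemma 11 and Theorem 13 prove Theorem 2(a).

### 4.3 A Single Forest

To merge the constraints (3), we use the isolated edges to make the prime exponents small.

*Proof of Theorem 2(b).* Let $(T_1,h_1),\dots,(T_u,h_u)$ be the constraints (3) for $\theta=0$. We may assume that the $h_i$ are integers, as otherwise we output a fixed no-instance. The reduction is correct for every $\theta\in[M]$, and its counts are $h_i+2\theta$. These are positive and at most $M^e$ for a constant $e$.

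Let $B\ge2e$. Call $\theta\in[M]$ *bad* if $p^B$ divides $h_i+2\theta$ for some $i$ and some prime $p$. Such a prime is at most $\sqrt M$, and each pair $(i,p)$ accounts for at most $2Mp^{-B}+1$ values of $\theta$. For sufficiently large constants $B$ and $C_0$, the number of bad values is therefore at most
$$u\Bigl(2M\sum_pp^{-B}+\sqrt M\Bigr)\le M/6.$$

Choose $a_1,\dots,a_u$ by Lemma 8, and let $F^*$ be the disjoint union of $a_i$ copies of each $T_i$. Draw $\theta$ uniformly from $[2^{\lfloor\log_2M\rfloor}]$ and output
$$\hom(F^*)=\prod_i(h_i+2\theta)^{a_i}.$$
A yes-instance is always mapped to a yes-instance. By Lemma 8, a no-instance is mapped to a no-instance unless $\theta$ is bad, which has probability at most $1/3$. ∎

## 5 The Bounded and the Unary Problem

*Proof of Theorem 3.* Assume (1), and let $\mathcal F$ be finite. Consider an instance of BHomRec($\mathcal F$) with bound $n$. Reject if one graph has two different counts, or if some $h_i$ exceeds $n^{|V(F_i)|}$. Otherwise, delete repeated constraints and write $n$ in binary. The instance now has length $O(\log n)$.

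The language of these compressed yes-instances is in $\mathsf{NE}$, since one can guess $G$ and count homomorphisms in time $n^{O(1)}$. By (1), it is decidable deterministically in time $n^{O(1)}$. The unary problem reduces to the bounded one by [1, Lemma 6]. This proves (2), which clearly implies (3).

Now assume (3). Given $n$, Lemma 11 and Theorem 13 produce an instance over $\mathcal T$ that is satisfiable if and only if $n\in U$. Its counts are $n^{O(1)}$, and so is the order of some solution if one exists. The same holds over $\{F^*\}$, because trial division finds a value $\theta$ that is not bad in time $n^{O(1)}$. We can therefore write the counts or the size bound in unary and decide $U$ in time $n^{O(1)}$. Hence $U\in\mathsf E$, and (1) follows. ∎

## 6 Conclusion

Fixing the constraint graphs does not lower the complexity of homomorphism reconstructibility. Since $\mathsf{NP}\ne\mathsf{NEXP}$, there is a graph $F$ for which the set of values of $\hom(F,\cdot)$ has no characterisation by short, efficiently checkable certificates. Several questions remain open.

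- Can the reduction in Theorem 2(b) be made deterministic?
- Does Theorem 1(a) hold for a graph with two components? Does Theorem 1(b) hold for two trees?
- Our constraint graphs are very large. What is the complexity for small sets such as $\{K_1,K_2,K_3\}$?

## A Hardness of Colouring Track Graphs

*Proof of Lemma 11.* A nondeterministic one-tape machine accepts $\{1^n:n\in U\}$ in polynomial time. We may assume that it never moves left of its first cell, and that it accepts by returning there and repeating its configuration.

Consider its Cook–Levin tableau [12], with $T=n^{O(1)}$ rows and columns and with each row enclosed in symbols $\#$. The machine accepts if and only if the tableau can be filled so that:

- the first row is the initial configuration;
- every $2\times3$ window is legal;
- the second cell of the last row contains the accepting state.

Number the cells row by row. We test the window $(i,i+1,i+2;\,i+T,i+T+1,i+T+2)$ for every $i\in[T^2-T-2]$, and additionally allow all windows whose upper part contains $\#\#$. By induction on the rows, this exempts exactly the windows that wrap around the end of a row.

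Let the variable $y_\sigma(i)$ say that cell $i$ contains the symbol $\sigma$. The three conditions, and the condition that each cell contains exactly one symbol, are expressed by clause families
$$\lambda_1(i+\delta_1)\vee\dots\vee\lambda_w(i+\delta_w)\qquad(i\in[\ell]),$$
where each $\lambda_j$ is some $y_\sigma$ or $\neg y_\sigma$. The number of families and their widths do not depend on $n$. For the first row, this holds because it consists of five runs of equal symbols.

We now apply the textbook reduction to $3$-colourability, track by track. Take three *palette* tracks of length $T^2$, and join any two by rules with shifts $-1,0,1$. In every proper colouring, they are monochromatic in three different colours, which we call true, false, and neutral. For every $\sigma$, take tracks $y_\sigma$ and $\neg y_\sigma$ of length $T^2$. Join them with shift $0$ to each other and to the neutral track.

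An *or-gate* is a triangle whose first two vertices are each adjacent to one input. Its third vertex, the output, is adjacent to a neutral palette vertex. If both inputs are false, the output must be false. Otherwise, it can be coloured true.

For clause $i$ of a family, chain $w$ gates, starting from the false palette vertex at position $i$ and reading one literal per gate. Join the last output to that false vertex, and use the neutral vertex at position $i$ throughout. This gadget can be coloured exactly when the clause is satisfied.

As $i$ runs through $[\ell]$, each gate vertex becomes a track of length $\ell$, and each gadget edge becomes a rule together with its reverse. The numbers of tracks and rules are constant. Adding isolated tracks of length one yields an $m$-track graph for a constant $m$. ∎

## B Global Moments Determine Local Moments

*Proof of Lemma 12.* Let $\Lambda=\{0,\dots,k\}^2$, and let $\Omega$ be the union of the open unit squares centred at its points. Put
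$$\Phi(z)=\prod_{p\in\Lambda}\|z-p\|_2^{2r}.$$
Below, $c_0,\dots,c_4$ are positive constants depending only on $k$ and $r$. Outside $\Omega$, we have $\Phi\ge c_0$. On the square around $p$, we have
$$c_1\|z-p\|_2^{2r}\le\Phi(z)\le c_2\|z-p\|_2^{2r}.$$

Fix $p\in\Lambda$ and a monomial $g$ of degree at most $r$. Let $\hat g(z)=g(z-p)$ on the square around $p$, and $\hat g(z)=0$ elsewhere. By the Chinese remainder theorem in $\mathbb R[x,y]$, there is a polynomial $Q$ such that $Q-\hat g$ vanishes to order at least $2r$ at every point of $\Lambda$. Hence
$$|Q-\hat g|\le c_3\Phi\quad\text{on }\Omega.\tag{4}$$
Let $\kappa$ bound the degrees of $\Phi$ and of the finitely many polynomials $Q$. The hypotheses give
$$\eta:=\nu[\Phi(\cdot/M)]=\mu[\Phi(\cdot/M)]\le c_4\,\mu[1]\,(\rho/M)^{2r}<\frac{c_4}{C}M^{-r}.$$

For large $C$, we have $\eta<c_0/6$. Every nonzero weight is at least $1/6$, so $\nu$ is supported in the cells. Now (4) and $\nu[Q(\cdot/M)]=\mu[Q(\cdot/M)]$ yield
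$$\bigl|\nu_p[g]-\mu_p[g]\bigr|=M^{\deg g}\,\bigl|\nu[\hat g(\cdot/M)]-\mu[\hat g(\cdot/M)]\bigr|\le2c_3\eta M^r<\frac{2c_3c_4}{C}.$$
For large $C$, this is less than $1/6$. Both local moments lie in $\frac16\mathbb Z$, so they are equal. The statement for all polynomials of degree at most $r$ follows by linearity. ∎
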